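# Holographic Scaling and the Tensor to Scalar Ratio in Matrix Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal fluctuations of the BFSS matrix model have been proposed as the origin of cosmic structure. The existing argument for scale invariance relies on a subleading term of the high temperature expansion and leaves the tensor amplitude undetermined. We evaluate that term without approximation and find that it cannot dominate. We then show that scale invariance holds already at leading order if a region of space is represented by an $n\times n$ submatrix, as in the proposed emergent metric of matrix cosmology. The variances of energy and stress obey an area law, with no Poisson term. For $n\ll N$, the ratio $\alpha$ of off-diagonal to diagonal pressure fluctuations lies between 0.41 and 0.50, and the tensor to scalar ratio $r$ between 0.15 and 0.24. These results do not assume large $N$ factorization. If standard 't Hooft scaling is assumed, then $\alpha=71/144$ and $r=71/306$, the full distribution of the energy fluctuations follows, and scale invariance extends to all temperatures. The tensor amplitude exceeds the observational bound unless the transition to the radiation phase suppresses it.

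## I. Introduction

Thermal fluctuations give a scale-invariant spectrum of curvature perturbations if the variance of the energy in a region grows like its area. This holographic scaling underlies structure formation in String Gas Cosmology [1], and it has also been postulated in other models of the early universe [2].

Brahma, Brandenberger and Laliberte [3] proposed that a high temperature state of the BFSS matrix model [4] realizes this mechanism. They obtained a Poisson spectrum from the leading term of the specific heat and a scale-invariant one from the next term. Their tensor spectrum contains an unknown number $\alpha$, the ratio of off-diagonal to diagonal pressure fluctuations, whose computation they posed as an open problem. The argument has since been reviewed [5] and adapted to the IKKT model [6], and it remains the basis of recent work [7]. To our knowledge, neither $\alpha$ nor the non-Gaussianity has been computed, and nothing has been shown beyond the high temperature expansion.

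We will see that the argument of [3] needs repair. Its scale-invariant term dominates only because a connected correlator was replaced by a product of expectation values. Moreover, it uses the size of the whole system as the size of the region, and this cannot be varied within a given state.

Here we vary the region and keep the state fixed. The same authors later proposed [8] that the size $n$ of a submatrix is a comoving coordinate, with physical length proportional to $n$. A submatrix has $n^2$ entries, which suggests an area law. This counting is not a derivation, since the matrices remain strongly coupled at high temperature and correlations could make the variance as large as $n^4$. We prove the area law and determine its coefficients.

Our cosmological statements take two inputs from the scenario: the definition of length [8], and the rule which converts fluctuations in a box into power spectra [1, 3]. We derive neither of them.

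The matrices are traceless, Hermitian and of size $N\geq4$. We write $\nu=N^2-1$, $\mathrm{tr}=\mathrm{Tr}/N$, and $Y^\circ$ for the traceless part of $Y$. Indices $i,j,k,l$ run from 1 to 9, and $|\cdot|^2$ is the sum of the squares of all components of a tensor. The 't Hooft coupling is $\lambda=g^2N$, the string length is $l_s$, and $G=m_{pl}^{-2}$. Constants implied by $O(\cdot)$ are independent of $n$ and $N$.

## II. Background

The BFSS Hamiltonian is

$$
H=\frac1{g^2}\mathrm{Tr}\Big\{\frac12\dot X_i^2-\frac14[X_i,X_j]^2-\frac12\psi\gamma_i[X_i,\psi]\Big\},\tag{1}
$$

supplemented by the Gauss constraint. The parameter of the high temperature expansion is $\epsilon=(\lambda/T^3)^{1/2}$. At leading order the fermions decouple and the bosons are classical [9]. We set

$$
X_i=(\lambda T)^{1/4}A_i,\qquad \dot X_i=(\lambda T)^{1/2}P_i,\qquad F_{ij}=-i[A_i,A_j].\tag{2}
$$

The thermal measure is then

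$$
dA\,dP\;\delta\Big(\sum_i[A_i,P_i]\Big)e^{-(K+V)/T},\qquad
K=\frac{NT}2\sum_i\mathrm{Tr}P_i^2,\quad V=\frac{NT}2\sum_{i<j}\mathrm{Tr}F_{ij}^2 .\tag{3}
$$

Unless stated otherwise, averages refer to this measure.

Representing the delta function by an integral over a tenth matrix $A_D$ and integrating out $P_i$ gives the bosonic IKKT integral [10], with action

$$
S_0=\frac VT+\frac N2\sum_i\mathrm{Tr}F_{Di}^2 .\tag{4}
$$

This integral converges, as do its polynomial moments of degree less than $16N-26$ [11]. In particular, $\chi_1=\sum_i\langle\mathrm{tr}A_i^2\rangle$ is finite. We need two further properties of the ensemble.

The first concerns the total energy and stress. Use the inner product $N\,\mathrm{Tr}(YY')$. At fixed $A_i$, the constraint makes $P$ a standard Gaussian vector orthogonal to the gauge orbit. The orbit has dimension $\nu$ almost surely, so $\langle K\rangle=4\nu T$. The integrated stress tensor is [12]

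$$
\Theta_{ij}=NT\,\mathrm{Tr}\Big(P_iP_j-\sum_kF_{ik}F_{jk}\Big).\tag{5}
$$

For a symmetric $9\times9$ matrix $\sigma$, the map $A\to e^{z\sigma}A$, $P\to e^{-z\sigma}P$ preserves $dA\,dP$ and the constraint. It changes the Hamiltonian at the rate $H'=-\sigma_{ij}\Theta_{ij}$ at $z=0$. Since the partition function is independent of $z$,

$$
\langle H'\rangle=0,\qquad \mathrm{Var}\,H'=T\langle H''\rangle .\tag{6}
$$

Differentiation under the integral is allowed because $|H'|$ and $|H''|$ are bounded by multiples of $H$. This is an anisotropic version of the scaling argument used in [9, 13].

The first identity gives $\langle V\rangle=\langle K\rangle/2$, so $\langle H\rangle=6\nu T$. By rotational invariance, each of the 9 terms in $K$ has mean $4\nu T/9$ and each of the 36 terms in $V$ has mean $\nu T/18$. In terms of the eigenvalues of $\sigma$,

$$
\langle H''\rangle=\nu T\Big[\frac{16}9\sum_i\sigma_i^2+\frac29\sum_{i<j}(\sigma_i+\sigma_j)^2\Big].
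$$

Together with $\mathrm{Var}\,H=T^2\partial_T\langle H\rangle$, this yields

$$
\mathrm{Var}\,H=6\nu T^2,\qquad \mathrm{Var}\,\Theta_{12}=\frac53\nu T^2,\qquad \mathrm{Var}\,\Theta_{11}=\frac{32}9\nu T^2 .\tag{7}
$$

The second property is a moment bound which is uniform in $N$. It uses the familiar fact [14] that the commutator action is quadratic in each matrix separately. Fix all ten matrices except $A_1$. The nine commutators containing $A_1$ are an almost surely injective linear function of it, and $S_0$ is half their squared norm plus a constant. They therefore form a standard Gaussian vector on a linear subspace of the nine-tuples of Hermitian matrices.

Adding an independent standard Gaussian on the orthogonal complement produces nine matrices of the Gaussian unitary ensemble (GUE), whose normalized fourth moment is $2+N^{-2}$. The added vector has mean zero, and $\mathrm{tr}\,Y^4$ is convex in $Y$. By Jensen's inequality, $\langle\mathrm{tr}F_{12}^4\rangle$ is at most the GUE value. The same reasoning applies to $P$ at fixed $A_i$. Thus

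$$
\langle\mathrm{tr}F_{ij}^4\rangle\leq2+N^{-2},\qquad\langle\mathrm{tr}P_i^4\rangle\leq2+N^{-2}.\tag{8}
$$

We can now examine the term used in [3]. For the BFSS model, Eq. (4.23) of [9] reads

$$
E=6\nu T+N^2(\chi_5-\chi_6-4\chi_1)\,\epsilon T+\dots\tag{9}
$$

Here $\chi_5$ and $\chi_6$ are the *connected* correlators of $\sum_{ij}\mathrm{Tr}F_{ij}^2=4V/(NT)$ with $\sum_k\mathrm{Tr}A_k^2$ and with $\mathrm{Tr}A_D^2$, respectively. If $\mathcal O$ is homogeneous of total degree $q$, and of degree $q_D$ in $A_D$, rescaling the integration variables gives

$$
4\langle S_0\,\mathcal O\rangle_c=q\langle\mathcal O\rangle,\qquad 2\langle(S_0-V/T)\,\mathcal O\rangle_c=q_D\langle\mathcal O\rangle .
$$

Hence $\chi_5=2\chi_1$ and $\chi_6=-2\chi_1/9$ exactly, and

$$
C_V=6\nu+\frac89N^2\chi_1\,\epsilon+\dots\tag{10}
$$

In [3] these correlators were approximated by products of expectation values, which made the second term of order $N^4$. Since $\chi_1$ is of order one [9], this term is in fact a small correction wherever the expansion applies.

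Finally we define a region of space. Let $\Pi$ be an orthogonal projector of rank $n$, and write $\bar Y=\Pi Y\Pi$. Following [8], the length of the corresponding box is given by

$$
R_n^2=l_s^4\,\langle\mathrm{Tr}\bar X_1^2\rangle .\tag{11}
$$

We define its energy and stress by keeping the entries of the field strengths which lie in the block:

$$
E_n=\frac{NT}2\mathrm{Tr}\Big(\sum_i\bar P_i^2+\sum_{i<j}\bar F_{ij}^2\Big),\qquad
\Theta^{(n)}_{ij}=NT\,\mathrm{Tr}\Big(\bar P_i\bar P_j-\sum_k\bar F_{ik}\bar F_{jk}\Big).\tag{12}
$$

For $n=N$ these are $H$ and $\Theta_{ij}$. Because (3) is gauge invariant, their distributions are the same for every fixed $\Pi$, and we may take $\Pi$ to be uniformly random.

In [8] the block is instead placed at a definite emergent time, using the eigenvectors of $A_D$. We treat that choice in Section III D. Submatrices have also been used as subsystems in studies of partial deconfinement [15] and of entanglement [16].

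## III. Fluctuations

### A. Formalism

In the prescription of [1, 3], the dimensionless spectrum of the Newtonian potential is $16\pi^2G^2k^{-4}\delta\rho^2$. Here $\delta\rho^2=\mathrm{Var}\,E/R^6$ is evaluated in a box of size $R=2\pi/k$. For gravitational waves, the off-diagonal stress replaces the energy. Thus

$$
\mathcal P_\Phi=\frac{G^2}{\pi^2}\frac{\mathrm{Var}\,E_n}{R_n^2},\qquad
\mathcal P_h=\frac{G^2}{\pi^2}\frac{\mathrm{Var}\,\Theta_{12}^{(n)}}{R_n^2},\qquad
r=\frac{\mathcal P_h}{\mathcal P_\Phi},\qquad
\alpha=\frac{\mathrm{Var}\,\Theta^{(n)}_{12}}{\mathrm{Var}\,\Theta^{(n)}_{11}} .\tag{13}
$$

Let $M_a$ denote the 45 matrices $P_i$ and $F_{ij}$, $i<j$. Each observable in (12) has the form

$$
\mathcal O_n=\frac{NT}2\,\phi(\Pi),\qquad \phi(\Pi)=\sum_{ab}J_{ab}\mathrm{Tr}(\Pi M_a\Pi M_b),\tag{14}
$$

where $J$ is real, symmetric and independent of $N$. We first average over $\Pi$ with the matrices held fixed. Define

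$$
h=\sum_{ab}J_{ab}M_aM_b,\qquad \mathcal M=\sum_{ab}J_{ab}M_a\otimes M_b,\qquad \Gamma_{ab}=\mathrm{tr}M_aM_b .
$$

Let $\Pi_\pm$ and $\mathcal M_\pm$ be the restrictions of $\Pi\otimes\Pi$ and $\mathcal M$ to symmetric and antisymmetric tensors. These spaces have dimensions $D_\pm=N(N\pm1)/2$, and

$$
\phi=\mathrm{Tr}(\Pi_+\mathcal M_+)-\mathrm{Tr}(\Pi_-\mathcal M_-).\tag{15}
$$

Under $SU(N)$, the Hermitian operators on either space split into a singlet, an adjoint, and one further irreducible representation of dimension $D_\pm^2-N^2$. The two further representations have highest weights $(2,0,\dots,0,-2)$ and $(1,1,0,\dots,0,-1,-1)$, so they are inequivalent.

The adjoint consists of the operators $\iota(Y)=Y\otimes1+1\otimes Y$ with $Y$ traceless, and $\mathrm{Tr}\,\iota(Y)^2=(N\pm2)\mathrm{Tr}Y^2$. For an operator $B$, define the traceless matrix $Y_B$ by $\mathrm{Tr}(B\,\iota(Y))=\mathrm{Tr}(Y_BY)$. The adjoint component of $B$ is then $\iota(Y_B)/(N\pm2)$, and its third component $\hat B$ satisfies

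$$
\mathrm{Tr}\hat B^2=\mathrm{Tr}B^2-\frac{(\mathrm{Tr}B)^2}{D_\pm}-\frac{\mathrm{Tr}Y_B^2}{N\pm2}.\tag{16}
$$

Using $\mathrm{Tr}M_a=0$, we find

$$
\begin{aligned}
&\mathrm{Tr}\,\Pi_\pm=\mathrm{Tr}\,\Pi_\pm^2=\tfrac12n(n\pm1),\qquad Y_{\Pi_\pm}=(n\pm1)\Pi^\circ,\\
&\mathrm{Tr}\mathcal M_\pm=\pm\tfrac12\mathrm{Tr}\,h,\qquad Y_{\mathcal M_\pm}=\pm h^\circ,\\
&\mathrm{Tr}\mathcal M_\pm^2=\tfrac12\sum J_{ab}J_{cd}\big[N^2\Gamma_{ac}\Gamma_{bd}\pm\mathrm{Tr}(M_aM_cM_bM_d)\big].
\end{aligned}\tag{17}
$$

The singlet and adjoint parts of (15) are therefore $a_n\mathrm{Tr}\,h$ and $b_n\mathrm{Tr}(\Pi^\circ h^\circ)$, where

$$
a_n=\frac{n(nN-1)}{N(N^2-1)},\qquad b_n=\frac{2(nN-2)}{N^2-4}.\tag{18}
$$

The singlet part is the mean of $\phi$. By Schur orthogonality the other three parts are uncorrelated. The variance of each is the product of the two squared norms divided by the dimension of the representation. With $m=N-n$, we have $\mathrm{Tr}(\Pi^\circ)^2=nm/N$, and (16) gives

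$$
w_\pm\equiv\frac{\mathrm{Tr}\hat\Pi_\pm^2}{D_\pm^2-N^2}=\frac{2n(n\pm1)\,m(m\pm1)}{N^2(N^2-1)(N\pm2)(N\pm3)} .\tag{19}
$$

We now take the thermal average and add the variance of the singlet part. The result is the exact identity

$$
\mathrm{Var}\,\mathcal O_n=a_n^2\,\mathrm{Var}\,\mathcal O_N+\frac{N^2T^2}4\Big\langle\frac{b_n^2\,nm}{\nu}\,\mathrm{tr}(h^\circ)^2+\sum_\pm w_\pm\mathrm{Tr}\hat{\mathcal M}_\pm^2\Big\rangle .\tag{20}
$$

Every term is nonnegative. The first, which could have spoiled the area law, is fixed by (7). The others are controlled by (8). By Hölder's inequality, both $\langle|\mathrm{tr}M_aM_bM_cM_d|\rangle$ and $\langle\Gamma_{ab}^2\rangle$ are at most 3. Hence $\langle\mathrm{tr}\,h^2\rangle=O(1)$, and (16) and (17) give

$$
\langle\mathrm{Tr}\hat{\mathcal M}_\pm^2\rangle=N^2c_0+O(N),\qquad c_0=\frac12\sum J_{ab}J_{cd}\langle\Gamma_{ac}\Gamma_{bd}\rangle .\tag{21}
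$$

Let $x=n/N$. Then $a_n=x^2[1+O(1/N)]$, $b_n=2x[1+O(1/N)]$, and

$$
w_++w_-=\frac{4n^2}{N^4}\big[(1-x)^2+O(1/N)\big].
$$

Substituting into (20), we obtain for all $1\leq n\leq N$

$$
\boxed{\;\mathrm{Var}\,\mathcal O_n=n^2T^2\Big[c_0(1-x)^2+c_1\,x(1-x)+c_2\,x^2+O(1/N)\Big]\;}\tag{22}
$$

where $c_1=\langle\mathrm{tr}(h^\circ)^2\rangle$ and $c_2=\mathrm{Var}\,\mathcal O_N/(\nu T^2)$. The three coefficients are nonnegative, independent of $n$, and bounded uniformly in $N$.

The formula for the mean of $\phi$ also applies to (11). It gives $R_n^2=a_nR_N^2$ exactly, and therefore

$$
R_n=\ell\,n\,[1+O(1/N)],\qquad \ell^2=\frac{l_s^4\,\chi_1(\lambda T)^{1/2}}{9N}.\tag{23}
$$

Equations (22) and (23) give the area law, provided that $c_0$ stays away from zero. We show this next.

### B. Cosmological Perturbations in Matrix Cosmology

The entries of $\Gamma$ are $p_{ij}=\mathrm{tr}P_iP_j$, $\mathcal R_{ijkl}=\mathrm{tr}F_{ij}F_{kl}$, and the mixed traces $\mathrm{tr}P_iF_{jk}$. We write $\simeq$ for equality up to an error whose root mean square is $O(1/N)$. Such errors change $c_0$ by $O(1/N)$.

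At fixed $A_i$, the covariance of $P$ is $1-Q$, where $Q$ projects onto the tangent space of the gauge orbit. Let $\mu_{ij}$ be the trace of the $(i,j)$ block of $Q$, divided by $\nu$. The matrix $\mu$ is positive semidefinite and has unit trace. Since $1-Q\leq1$, the conditional variance of $p_{ij}$ is at most $2/N^2$. A mixed trace has conditional mean zero and variance at most $\mathrm{tr}F_{jk}^2/N^2$. Therefore

$$
p_{ij}\simeq\delta_{ij}-\mu_{ij},\qquad \mathrm{tr}P_iF_{jk}\simeq0,\qquad \mathrm{Ric}_{ij}\equiv\sum_k\mathcal R_{ikjk}\simeq p_{ij}.\tag{24}
$$

The last relation follows from $p_{ij}-\mathrm{Ric}_{ij}=\Theta_{ij}/(N^2T)$ together with (6) and (7).

Only two numbers will be needed:

$$
\xi=\langle|p|^2\rangle,\qquad\eta=\tfrac18\langle|\mathcal R|^2\rangle .
$$

Since $|1-\mu|^2=7+|\mu|^2$ and $1/9\leq|\mu|^2\leq1$, the first lies between $64/9$ and $8$, up to $O(1/N)$. Since $\sum_{i<j}\mathcal R_{ijij}\simeq4$, the Cauchy–Schwarz inequality gives $\eta\geq\frac12\cdot\frac{16}{36}$ to the same accuracy.

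For an upper bound on $\eta$, note that the Jacobi identity implies $\mathcal R_{ijkl}+\mathcal R_{iklj}+\mathcal R_{iljk}=0$. Thus $\mathcal R$ has all the algebraic symmetries of a Riemann tensor, and so

$$
\sum\mathcal R_{ijkl}\mathcal R_{jkli}=\sum\mathcal R_{ikjl}\mathcal R_{jkil}=\tfrac12|\mathcal R|^2 .\tag{25}
$$

Expanding $F_{ij}$ in a basis orthonormal for $\mathrm{tr}$ gives $\mathcal R_{ijkl}=\sum_If^I_{ij}f^I_{kl}$, where the $f^I$ are real antisymmetric $9\times9$ matrices. By (25),

$$
0\leq\sum_{I,I'}\big|[f^I,f^{I'}]\big|^2=2|\mathrm{Ric}|^2-|\mathcal R|^2 .
$$

This is the algebraic inequality behind Bochner's method for nonnegative curvature operators. Up to $O(1/N)$, we have shown that

$$
\frac{64}9\leq\xi\leq8,\qquad\frac29\leq\eta\leq\frac\xi4 .\tag{26}
$$

For the energy, $J$ is the identity matrix. Equations (21) and (26) give, to the same accuracy,

$$
c_0^E=\frac\xi2+\eta,\qquad\frac{34}9\leq c^E_0\leq6 .\tag{27}
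$$

Combining (13), (22) and (23), we arrive at the scalar spectrum

$$
\mathcal P_\Phi(k)=\frac{9N}{\pi^2\chi_1\epsilon}\,\frac1{(l_sm_{pl})^4}\Big[c_0^E(1-x)^2+c_1^E\,x(1-x)+6x^2+O(1/N)\Big].\tag{28}
$$

Here we may set $x=k_{\min}/k$, with $k_{\min}=2\pi/R_N$.

The spectrum is scale invariant for all boxes much smaller than the whole system, with relative corrections $O(k_{\min}/k)$. There is no Poisson component. The term $6\nu$ in the specific heat, which was read as a Poisson spectrum in [3], is the endpoint $x=1$ of the area law. The amplitude retains the factor $(l_sm_{pl})^{-4}$ found in [1, 3], now with an explicit dependence on $N$ and $T$.

### C. Gravitational Waves in Matrix Cosmology

By $SO(9)$ invariance, the coefficient $c_0$ for the covariance of $\Theta^{(n)}_{ij}$ and $\Theta^{(n)}_{kl}$ has the form

$$
s\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+s'\,\delta_{ij}\delta_{kl}.
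$$

We evaluate its two contractions using (21), (24) and (25). Up to $O(1/N)$,

$$
\begin{aligned}
90s+9s'&=\Big\langle\Big(\sum_ip_{ii}\Big)^2+|p|^2+|\mathrm{Ric}|^2+\tfrac12|\mathcal R|^2\Big\rangle=64+2\xi+4\eta,\\
18s+81s'&=\big\langle2|p|^2+2|\mathcal R|^2\big\rangle=2\xi+16\eta .
\end{aligned}\tag{29}
$$

The coefficients for the off-diagonal and the diagonal stress are therefore

$$
s=\frac{144+4\xi+5\eta}{198},\qquad 2s+s'=\frac{128+6\xi+24\eta}{99}.\tag{30}
$$

The tensor spectrum has the form (28), with $c_0=s\geq71/81$ and $c_2=5/3$. It too is scale invariant. Up to corrections $O(n/N)$,

$$
\alpha=\frac{144+4\xi+5\eta}{256+12\xi+48\eta},\qquad r=\frac{144+4\xi+5\eta}{99(\xi+2\eta)} .\tag{31}
$$

These are ratios of affine functions, so their extrema on the quadrilateral (26) occur at its vertices. Both are smallest at $(\xi,\eta)=(8,2)$ and largest at $(64/9,2/9)$. Thus

$$
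\boxed{\;\frac{93}{224}\leq\alpha\leq\frac{71}{144},\qquad\frac{31}{198}\leq r\leq\frac{71}{306}\;}\tag{32}
$$

up to $O(n/N)$. If traces factorize at large $N$, then $\Gamma$ may be replaced by its isotropic mean, and the upper values $\alpha\approx0.493$ and $r\approx0.232$ are attained. For the whole system, (7) gives $\alpha=15/32$ and $r=5/18$ exactly.

The values (32) average over orientations. If rotational symmetry breaks as envisaged in [3], the relevant stress is the one in the three large directions. Choose any three orthonormal directions as gauge-invariant functions of the $A_i$. The average over $\Pi$ was taken at fixed matrices, so the last term of (20) is still a lower bound on the variance.

For the pair of directions $(1,2)$, the commutators contribute a nonnegative amount to $c_0$. The momenta contribute

$$
\langle p_{11}p_{22}+p_{12}^2\rangle\geq1-\langle\mu_{11}+\mu_{22}\rangle-O(1/N).
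$$

Because $\mu$ has unit trace, the average of this bound over the three pairs is at least $1/3-O(1/N)$. With (27), the ratio averaged over the three pairs obeys

$$
r\geq\frac1{18}-O(n/N),\tag{33}
$$

however the three directions are selected.

The observational bound is $r<0.036$ [17]. Both (32) and (33) exceed it, already in the normalization of [3] used here. The usual observational conventions increase the discrepancy. A source $16\pi G\,T_{ij}$ for the tensor modes, a sum over polarizations, and $|\zeta|=3|\Phi|/2$ together multiply $r$ by $256/9$. The value $\alpha\lesssim10^{-2}$ required in [3] is therefore not realized.

### D. Non-Gaussianity, Emergent Time and Lower Temperatures

The preceding results used no assumption about the large $N$ limit. In this subsection we **assume** standard 't Hooft scaling [18], in the following form:

- A connected correlator of $q$ matrix entries is a sum over the ways of closing their indices into loops.
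- A term with $b$ loops is $N^{2-b-q}$ times a coefficient which has a finite limit.
- If $A_D$ is diagonalized, this coefficient depends continuously on the eigenvalues attached to the indices.

This assumption includes factorization and unbroken $SO(9)$. For the integral (4), these two properties are supported by the large-dimension expansion and the simulations of [13].

Take $N\to\infty$ at fixed $n$. After the entries in the block are multiplied by $\sqrt N$, their cumulants scale as $N^{2-b-q/2}$. The means vanish by rotational symmetry, so only $q=2$, $b=1$ survives. The blocks $\sqrt N\bar P_i$ and $\sqrt N\bar F_{ij}$ thus become independent GUE matrices, whose entries have variances which we call $u$ and $v$. Gaussian limits of this type are known for corners of unitarily invariant random matrices [19]. From (12),

$$
\frac{E_n}T\;\longrightarrow\;\frac u2\,\chi^2_{9n^2}+\frac v2\,\chi^2_{36n^2},\tag{34}
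$$

where the two chi-squared variables are independent. Wick's theorem gives

$$
\frac{\mathrm{Var}\,E_n}{n^2T^2}=\frac92u^2+18v^2,\qquad
\frac{\mathrm{Var}\,\Theta^{(n)}_{12}}{n^2T^2}=u^2+7v^2,\qquad
\frac{\mathrm{Var}\,\Theta^{(n)}_{11}}{n^2T^2}=2u^2+16v^2 .\tag{35}
$$

For the boxes used so far, the values of $\langle K\rangle$ and $\langle V\rangle$ fix $u=8/9$ and $v=1/9$. The coefficients in (35) are then $34/9$, $71/81$ and $16/9$, in agreement with (27) and (30). Equation (34) determines all higher cumulants. The third is $(172/27)\,n^2T^3$, so the skewness of the energy fluctuations is

$$
\frac{172}{34^{3/2}\,n}\approx0.87\,\frac{k\ell}{2\pi}.\tag{36}
$$

It is negligible on scales much larger than $\ell$. A non-Gaussianity linear in $k$ was also found in String Gas Cosmology [20].

A variance proportional to the area can arise merely from the sharp walls of a box, in which case smoothing the walls removes it [21]. That does not happen here. For nested boxes, $E_{n'}-E_n$ contains only entries outside the smaller block, so in the limit it is independent of $E_n$. The average of $E_{n'}$ over $n\leq n'\leq2n$ therefore has a variance between $\mathrm{Var}\,E_n$ and $4\,\mathrm{Var}\,E_n$.

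Next consider the boxes of [8], for which $\Pi$ projects onto $n$ consecutive eigenvectors of $A_D$ in the bulk of its spectrum. Their eigenvalues coalesce as $N\to\infty$. By continuity, all entries of a given block have the same variance, so $R_n\propto n$ and (34) and (35) still apply.

To find $u$ in this case, note that at fixed $A_D$ the integral over the momenta amounts to substituting $P_i=Z_i+iF_{Di}$, with $Z_i$ independent standard Gaussians. Each entry of $\bar F_{Di}$ contains a difference of two eigenvalues in the block, and hence drops out. Thus $u=1$. The argument leading to (8) holds at fixed $A_D$ and gives $0\leq v\leq1$. At a fixed emergent time, both spectra are therefore scale invariant, with

$$
\frac49\leq\alpha\leq\frac12,\qquad\frac29\leq r\leq\frac{16}{45}.\tag{37}
$$

Finally, return to a fixed projector and consider the full quantum theory (1) at any temperature. Because of the flat directions, the scaling assumption now refers to the metastable thermal state which exists at large $N$. Matrix entries act on the extended Hilbert space, in which the singlet states are embedded [16].

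The fermionic parts of the energy and stress are bilinear in $\psi$ and $[X_i,\psi]$, and we restrict these two factors to the block as in (12). The same counting of cumulants gives Wick's theorem for all entries in the block. Contractions of $P_i$ with $F_{jk}$ vanish by rotational symmetry, and contractions of bosons with fermions vanish by statistics. Each fermionic bilinear thus adds its own variance to (35). This variance is nonnegative, and it is proportional to $n^2$ because its contractions contain two index loops.

Using $u=2\langle K\rangle/(9N^2T)$ and $v=\langle V\rangle/(18N^2T)$, we obtain

$$
\mathrm{Var}\,E_n=n^2\Big[\frac{4\langle K\rangle^2+\langle V\rangle^2}{18N^4}+y_E\Big],\qquad
\mathrm{Var}\,\Theta^{(n)}_{12}=n^2\Big[\frac{16\langle K\rangle^2+7\langle V\rangle^2}{324N^4}+y_h\Big].\tag{38}
$$

The fermionic coefficients $y_E,y_h\geq0$ depend on $T$ and $\lambda$ but not on $n$. Both brackets are strictly positive, since the uncertainty relation bounds $\langle K\rangle/N^2$ from below when $\langle\mathrm{tr}X_1^2\rangle$ stays finite. The relation $R_n^2=a_nR_N^2$ uses only gauge invariance. Both spectra are therefore scale invariant at every temperature at which 't Hooft scaling holds.

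## IV. Conclusions and Discussion

We have shown that energy and stress fluctuations in a submatrix of the high temperature BFSS model obey an area law. The derivation keeps the strong coupling of the matrices and the Gauss constraint, and it applies to all box sizes. It gives scale-invariant scalar and tensor spectra in a single thermal state, replacing the argument of [3]. It also confines the parameter $\alpha$ left open there to the interval (32).

With the additional assumption of 't Hooft scaling, $\alpha$ and $r$ take definite values and the distribution of the energy fluctuations is known in closed form. Scale invariance then also holds for boxes at a fixed emergent time, and in the quantum theory at any temperature.

The conclusions depend on how space is read off from the matrices. The $n^2$ law is a property of the matrix model, but it is an area law only with the length (11). It would not be one if the eigenvalues of $X_i$ were read as positions of uniformly distributed particles. We have also not constructed a homogeneous random field with these box variances. The conversion (13) is taken from the scenario.

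The division (12) of the energy among regions is our choice, but the large tensor amplitude is insensitive to the weight given to the commutators. Any nonnegative weight merely rescales $v$ in (35), which leaves $7/16\leq\alpha\leq1/2$ and $2/9\leq r\leq7/18$.

Our results do not establish agreement with observations. The departure from scale invariance in (28) falls off at least as fast as $1/k$, so it cannot supply a constant red tilt, and the tensor amplitude is too large. Within this framework, the transition to the radiation phase must both generate the tilt and suppress tensor modes relative to scalar ones. Whether it does so remains open.
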